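\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\LM}{{\mathbb L}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Uu}{{\cal U}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\SF}{{\rm Sf}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\rh}{\widehat{r}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill$\Box$\vspace{.2cm}}
\newcommand{\EOR}{\hfill$\diamond$\vspace{.2cm}}

\title{Spectral flow of a flux tube through a mobility gap}
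\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A flux quantum is inserted into a two-dimensional tight-binding operator whose Fermi level lies in a region of Anderson localization, and hence possibly in dense point spectrum. It is shown that the Fermi level is an eigenvalue for only finitely many values of the flux, and that the signed number of states passing it equals the index of the Fermi projection. This removes the spectral gap from a theorem of De~Nittis and Schulz-Baldes. The identity is the endpoint of an exact formula for the charge bound to a fractional flux, and it is complemented by an adiabatic theorem in operator norm. In presence of symmetries, it leads to a $\ZM_2$ spectral flow and to Majorana zero modes at half flux, again without a spectral gap.
\end{abstract}

\section{Overview}

Laughlin \cite{Lau} explained the quantization of the Hall conductance by following the states of a two-dimensional electron gas while one flux quantum is threaded through it. De~Nittis and Schulz-Baldes \cite[Theorem~1]{DS} turned this into a theorem on tight-binding operators. If $H_\alpha$ carries $\alpha$ flux quanta in one lattice cell and the Fermi level $\mu$ lies in a spectral gap of $H=H_0$, then
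\begin{equation}
\label{eq-main}
\SF\bigl(\alpha\in[0,1]\mapsto H_\alpha\;\mbox{\rm by}\;\mu\bigr)\;=\;\Ind(PFP)\;,
\qquad
F\;=\;\frac{X_1+iX_2}{|X_1+iX_2|}\;,
\end{equation}
where $P=\chi(H<\mu)$ is the Fermi projection. Hall plateaus, however, owe their existence to localized states at the Fermi level. The first section of \cite{DS} raises the problem of extending \eqref{eq-main} to that regime, and points out that even the meaning of the left side is then unclear. Indeed, $\mu$ typically belongs to the essential spectrum, so that $H_\alpha-\mu$ is not Fredholm and there are no isolated eigenvalue curves to be counted.

The right side of \eqref{eq-main} is well understood in a mobility gap. It is the Hall conductance \cite{BES,ASS,AG}, it does not depend on $\mu$ and agrees with suitably regularized edge invariants \cite{EGS,BSS}, and it is accessible to the spectral localizer \cite{Sto}. Recently Becker and Yang \cite{BY} proved that it forces absolutely continuous edge spectrum. These results do not concern the spectrum of $H_\alpha$ at fractional flux. The extensions of \eqref{eq-main} that we are aware of, to monopoles in higher dimension \cite{CS} and to $\ZM_2$ invariants \cite{DS0,BBR}, all suppose a spectral gap. The main result of this paper (Proposition~\ref{prop-cross} and Theorem~\ref{theo-main}) can be summarized as follows.

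\vspace{.2cm}

\noindent{\bf Laughlin argument in a mobility gap} {\it Suppose that the Green function of $H$ at $\mu+i\eta$ is localized uniformly in $\eta$. Then $\mu$ is an eigenvalue of $H_\alpha$ for only finitely many $\alpha\in[0,1]$. The Fermi projection of $H_\alpha$ is norm continuous between these values, and at each of them it gains or loses finitely many rapidly decaying eigenstates of energy $\mu$. The net number of states lost is $\Ind(PFP)$. Moreover, the charge bound to the flux $\alpha$ equals $\alpha\,\Ind(PFP)$ minus the net number of states lost up to $\alpha$.}

\vspace{.2cm}

The hypothesis is deterministic, involves a single energy, and says nothing about $H_\alpha$ for $\alpha\neq0$. Section~\ref{sec-loc} shows that it holds almost surely at any energy with a fractional moment bound, and at almost every energy in an interval of dynamical localization. An example shows that ``almost every'' cannot be improved to ``every''. Section~\ref{sec-adia} carries out the time-dependent Gedankenexperiment: under slow flux insertion, the Fermi sea evolves into the new Fermi sea together with finitely many particles and holes, up to an error that vanishes in operator norm. Section~\ref{sec-sym} removes the spectral gap from the results of \cite{DS} on the Classes D, AII and DIII. In particular, a half flux in a localized superconductor with odd index binds an exact zero mode.

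Let us indicate the method and its sources. The Green function of $H$ is multiplied entrywise by Aharonov-Bohm phases, as in gauge covariant magnetic perturbation theory \cite{Nen}. Because the field is concentrated in one cell, this inverts $H_\alpha-\mu$ up to a rapidly decreasing matrix, even though the Green function is an unbounded operator. The natural framework is the algebra of weakly local matrices \cite{EGS,ST,BSS}. Krein's resolvent formula then reduces each crossing to a finite matrix, and the counting follows Phillips \cite{Phi} and Robbin-Salamon \cite{RS}. For compactly supported potentials in place of a flux, differences of Fermi projections in the localized regime and their index were studied in \cite{DGM}. The charge formula is a local version of the St\v{r}eda formula \cite{Str}, familiar in physics for gapped systems.

Two restrictions should be stated. First, all decay assumptions are superpolynomial. This is what the known proofs of localization provide, but it is stronger than the second moment condition of \cite{BES}. Second, in a spectral gap \cite{DS} admits summable hopping and arbitrary compact modifications of the flux tube. Here both must decrease rapidly, and the Remark in Section~\ref{sec-loc} shows that compactness alone is not enough in a mobility gap.

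\section{Flux tubes and weakly local matrices}

\subsection{Weakly local matrices}

The lattice is $\LM=(\ZM+\frac12)+i(\ZM+\frac12)\subset\CM$, so that the origin is the center of a cell. The Hilbert space is $\Hh=\ell^2(\LM,\CM^L)$, and $F$ is multiplication by $x/|x|$. Set $\jb{x}=1+|x|$. A matrix $A=(A(x,y))_{x,y\in\LM}$ with $L\times L$ entries is {\em weakly local} if there is a $\nu\geq0$ such that
$$
\|A(x,y)\|\;\leq\;C_N\,\jb{x}^{\nu}\,\jb{x-y}^{-N}\qquad\mbox{for all }N\;.
$$
It is {\em local} if one can take $\nu=0$, and {\em rapidly decreasing} if $\|A(x,y)\|\leq C_N\jb{x}^{-N}\jb{y}^{-N}$ for all $N$. The sets of weakly local and of rapidly decreasing matrices are denoted by $\Aa$ and $\Ss$. A family is {\em bounded} in $\Aa$ or $\Ss$ if $\nu$ and the $C_N$ can be chosen uniformly. Elements of $\Aa$ need not be bounded operators.

The following facts result from $\jb{y}\leq\jb{x}\jb{x-y}$ and absolute convergence of all sums involved. The set $\Aa$ is a $*$-algebra which acts on the rapidly decaying sequences and on the polynomially bounded sequences. The set $\Ss$ is a two-sided $*$-ideal of $\Aa$ consisting of trace class operators, which map polynomially bounded sequences to rapidly decaying ones. One has $\Tr[A,S]=0$ for $A\in\Aa$ and $S\in\Ss$. Furthermore $SBS'\in\Ss$ if $S,S'\in\Ss$ and $B$ is any bounded operator.

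Let $\alpha$ vary in an open subset of $\CM$ and $z$ in a compact set. A family $A(\alpha,z)$ is called {\em regular} in $\Aa$ or $\Ss$ if it is bounded there on compact sets of parameters, and its entries are jointly continuous and holomorphic in $\alpha$. Products and $\alpha$-derivatives of regular families are regular, by dominated convergence and Cauchy's estimates. A regular family in $\Ss$ is continuous, and holomorphic in $\alpha$, in trace norm.

Throughout, $H$ is a local self-adjoint operator and $G(z)=(H-z)^{-1}$. Locality means that all iterated commutators with $X_1,X_2$ are bounded. Therefore $G(z)$ is local, uniformly on compact subsets of the resolvent set. Likewise $f(H)$ is local for smooth $f$, with each $C_N$ controlled by finitely many derivatives of $f$.

\subsection{Twisting by a flux}

Let $\theta(x,y)\in[-\pi,\pi]$ be the angle from $y$ to $x$ as seen from the origin, so that $e^{i\theta(x,y)}=F(x)/F(y)$. For antipodal points the sign is chosen such that $\theta(y,x)=-\theta(x,y)$ always holds. For $A\in\Aa$ and $\alpha\in\CM$ set
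$$
A^\alpha(x,y)\;=\;e^{-i\alpha\theta(x,y)}\,A(x,y)\;.
$$
A superscript $\alpha$ or $\beta$ always denotes this twist, and never a power.

\begin{proposi}
\label{prop-twist}
Let $A,B\in\Aa$.

\noindent{\rm (i)} $A^{\alpha+1}=F^*A^\alpha F$, and $(A^\alpha)^*=(A^*)^\alpha$ for real $\alpha$. The diagonal entries of $A^\alpha$ and of $A^\alpha B^\alpha$ do not depend on $\alpha$.

\noindent{\rm (ii)} $A^\alpha B^\alpha-(AB)^\alpha\in\Ss$. This is a regular family in $\Ss$ if $A$ and $B$ are regular families in $\Aa$.

\noindent{\rm (iii)} If $A$ is a bounded operator, then $\alpha\mapsto A^\alpha-A$ is entire with values in the compact operators. In particular, $[F,A]$ is compact.
\end{proposi}

\Proof Item (i) follows from the definition and the antisymmetry of $\theta$. The $(x,y)$ entry in (ii) is
$$
\sum_{u\in\LM}\bigl(e^{-i\alpha(\theta(x,u)+\theta(u,y))}-e^{-i\alpha\theta(x,y)}\bigr)\,A(x,u)\,B(u,y)\;.
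$$
If $|x-u|+|u-y|<|x|$, the three points lie in an open half-plane whose boundary contains the origin. Then the angles add and the summand vanishes. Otherwise $\jb{x}$, $\jb{u}$ and $\jb{y}$ are all at most $\jb{x-u}^2\jb{u-y}^2$, and the off-diagonal decay of $A$ and $B$ gives arbitrary powers of $\jb{x}^{-1}\jb{y}^{-1}$.

For (iii), a weighted geometric mean of $\|A(x,y)\|\leq\|A\|$ and the weak locality bound gives $\|A(x,y)\|\leq C\jb{x}^{1/2}\jb{x-y}^{-4}$. Moreover $|\theta(x,y)|\leq\pi|x-y|/|x|$. Hence for $k\geq1$
$$
|\theta(x,y)|^k\,\|A(x,y)\|\;\leq\;C\,\pi^k\,\jb{x}^{-1/2}\jb{x-y}^{-3}\;.
$$
By Schur's test, the matrix $\theta^kA$ is $\jb{X}^{-1/2}$ times an operator of norm at most $C'\pi^k$. Thus $\sum_{k\geq1}\frac{(-i\alpha)^k}{k!}\theta^kA$ is a norm convergent series of compact operators.
\QED

A {\em flux insertion} into $H$ is a family
\begin{equation}
\label{eq-family}
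H_\alpha\;=\;H^\alpha+K_\alpha\;,\qquad K_0=0\;,\qquad K_{\alpha+1}=F^*K_\alpha F\;,
\end{equation}
where $K_\alpha$ is regular in $\Ss$ on a complex neighborhood of $\RM$ and self-adjoint for real $\alpha$. The basic case is $K_\alpha=0$, which is the Peierls substitution in the Aharonov-Bohm gauge. The term $K_\alpha$ allows for other models of the core of the tube. By Proposition~\ref{prop-twist}(ii) it absorbs, for example, the ordering of the magnetic translations used in \cite{DS}. The orientation of the flux, and with it the sign in \eqref{eq-main}, is fixed here by $H_1=F^*HF$.

\section{Spectral flow through a mobility gap}
\label{sec-flow}

The following assumption is in force in Sections~\ref{sec-flow}, \ref{sec-adia} and \ref{sec-sym}.

\vspace{.2cm}

\noindent{\bf Mobility gap hypothesis:} {\it The family $G(\mu+i\eta)$, $0<|\eta|\leq1$, is bounded in $\Aa$.}

\vspace{.2cm}

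\noindent It clearly holds if $\mu$ lies in a spectral gap. Let $\Gamma$ be the positively oriented rectangle with corners $\mu\pm i$ and $\mu-b\pm i$, where $b$ is so large that the left side stays at distance at least $1$ to the left of all spectra under consideration. For a self-adjoint operator $B$ with such a spectrum, the spectral theorem gives
\begin{equation}
\label{eq-riesz}
\chi(B<\mu)+\tfrac12\,\chi(B=\mu)\;=\;-\frac{1}{2\pi i}\;\mbox{p.v.}\oint_\Gamma(B-z)^{-1}\,dz\;,
\end{equation}
with a strongly convergent principal value at $z=\mu$.

By the resolvent identity and the hypothesis, the entries of $G(\mu+i\eta)$ are Lipschitz in $\eta$, also across $\eta=0$. Hence $G(z)$ extends to a regular family in $\Aa$ on all of $\Gamma$, and $G(\mu)$ is a two-sided inverse of $H-\mu$ in $\Aa$. Thus $\mu$ is not an eigenvalue of $H$, and \eqref{eq-riesz} shows $P\in\Aa$. By Proposition~\ref{prop-twist}(iii), $PFP$ is a Fredholm operator on $P\Hh$.

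For real $\alpha$ let us write $G_\alpha(z)=(H_\alpha-z)^{-1}$ and $P_\alpha=\chi(H_\alpha<\mu)$. The first step is to transfer the hypothesis from $H$ to $H_\alpha$. The last two conditions in \eqref{eq-family} are not needed for this.

\begin{proposi}
\label{prop-res}
Let $H_\alpha=H^\alpha+K_\alpha$, with $K_\alpha$ regular in $\Ss$ and self-adjoint for real $\alpha$, and let $\beta\in\RM$.

\noindent{\rm (i)} $\Ker(H_\beta-\mu)$ is finite dimensional and consists of rapidly decaying vectors.

\noindent{\rm (ii)} Suppose $\Ker(H_\beta-\mu)=\{0\}$. Then there are a complex disc $\Uu$ around $\beta$ and a regular family $R(\alpha,z)$ in $\Ss$ on $\Uu\times\Gamma$ such that, for real $\alpha\in\Uu$ and all $z\in\Gamma$,
$$
G_\alpha(z)\;=\;G(z)^\alpha+R(\alpha,z)
$$
is a two-sided inverse of $H_\alpha-z$ in $\Aa$, equal to the resolvent for $z\neq\mu$. For these $\alpha$, $\mu$ is not an eigenvalue of $H_\alpha$, and $P_\alpha-P^\alpha$ is the restriction of a regular family in $\Ss$.
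\end{proposi}

\Proof By Proposition~\ref{prop-twist}(ii), $G(\mu)^\beta(H_\beta-\mu)=\one-S$ with $S\in\Ss$. Every vector in the kernel therefore satisfies $\psi=S\psi$, and (i) follows.

For the same reason, $(H_\alpha-z)G(z)^\alpha=\one-S(\alpha,z)$ with a regular family $S(\alpha,z)$ in $\Ss$. For each $z_0\in\Gamma$, including $z_0=\mu$, the bounded operator $H_\beta-z_0$ has dense range. As $S(\beta,z_0)$ is compact, there is a matrix $T$ with finitely many non-zero entries such that $\|S(\beta,z_0)-(H_\beta-z_0)T\|<\frac12$. This inequality persists for $z$ near $z_0$. A finite partition of unity on $\Gamma$ now gives a continuous family $T(z)$ of such matrices and a disc $\Uu$ for which
$$
S'(\alpha,z)\;=\;S(\alpha,z)-(H_\alpha-z)\,T(z)
$$
has norm less than $\frac12$ on $\Uu\times\Gamma$. The family $(\one-S')^{-1}-\one=S'+S'(\one-S')^{-1}S'$ is regular in $\Ss$. Hence
$$
\bigl(G(z)^\alpha+T(z)\bigr)\bigl(\one-S'(\alpha,z)\bigr)^{-1}\;=\;G(z)^\alpha+R(\alpha,z)
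$$
is a right inverse of $H_\alpha-z$ of the required form. Its columns lie in $\Hh$, so for real $\alpha$ and $z\neq\mu$ it is the resolvent. At $z=\mu$ it is the entrywise limit of both $G_\alpha(\mu+i\eta)$ and $G_\alpha(\mu-i\eta)$. It is therefore Hermitian and also a left inverse, which excludes the eigenvalue $\mu$. Finally, \eqref{eq-riesz} gives $P_\alpha-P^\alpha=-\frac{1}{2\pi i}\oint_\Gamma R(\alpha,z)\,dz$.
\QED

From now on $H_\alpha$ is a flux insertion \eqref{eq-family}. The set of {\em crossings} is
$$
\Cc\;=\;\{\beta\in\RM\,:\,\mu\mbox{ is an eigenvalue of }H_\beta\}\;.
$$
It is $1$-periodic, does not contain $0$, and is closed by Proposition~\ref{prop-res}. Let $\Pi_\beta$ denote the projection onto $\Ker(H_\beta-\mu)$. The next result is the core of the paper. It shows that at a crossing the Fermi projection behaves as if the eigenvalue $\mu$ were isolated.

\begin{proposi}
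\label{prop-cross}
The set $\Cc\cap[0,1]$ is finite, and the following holds for each $\beta\in\Cc$.

\noindent{\rm (i)} There are orthogonal projections $\Pi_\beta^\pm\leq\Pi_\beta$ such that, in trace norm,
$$
\lim_{\alpha\to\beta\pm0}\;(P_\alpha-P^\alpha)\;=\;P_\beta+\Pi_\beta^\pm-P^\beta\;.
$$
In particular, $P_\alpha\to P_\beta+\Pi^\pm_\beta$ in operator norm.

\noindent{\rm (ii)} $\|\partial_\alpha P_\alpha\|\leq C\,\bigl|\log|\alpha-\beta|\bigr|$ for $\alpha\neq\beta$ close to $\beta$.

\noindent{\rm (iii)} If the form $\Pi_\beta\,(\partial_\alpha H_\alpha)|_{\alpha=\beta}\,\Pi_\beta$ is non-degenerate on $\Ran(\Pi_\beta)$, then its signature is equal to $\Tr(\Pi_\beta^-)-\Tr(\Pi_\beta^+)$.
\end{proposi}

\Proof {\em Step 1: reduction to a finite matrix.} Write $\Pi_\beta=VV^*$ with an isometry $V:\CM^n\to\Hh$. By Proposition~\ref{prop-res}(i), $\Pi_\beta\in\Ss$. The family $\widetilde{H}_\alpha=H_\alpha+VV^*$ does not have the eigenvalue $\mu$ at $\alpha=\beta$, so Proposition~\ref{prop-res}(ii) applies to it. Let $\Gt_\alpha(z)$ and $\widetilde{P}_\alpha$ be its inverse and its Fermi projection. Note that $\widetilde{P}_\beta=P_\beta$ and $\Gt_\beta(\mu)V=V$. For real $\alpha$ near $\beta$ set
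$$
M_\alpha(z)=\one-V^*\Gt_\alpha(z)V\;,\qquad \Omega_\alpha=V^*\Gt_\alpha(\mu)^2V\;,
$$
$$
\Phi_\alpha=\Gt_\alpha(\mu)\,V\,\Omega_\alpha^{-1/2}\;,\qquad m_\alpha=\Omega_\alpha^{-1/2}M_\alpha(\mu)\,\Omega_\alpha^{-1/2}\;.
$$
These are analytic in $\alpha$, the map $\Phi_\alpha$ is an isometry, and $m_\alpha$ is a Hermitian $n\times n$ matrix. At $\alpha=\beta$ one has
\begin{equation}
\label{eq-atbeta}
\Omega_\beta=\one\;,\qquad\Phi_\beta=V\;,\qquad m_\beta=0\;,\qquad\partial_\alpha m_\alpha|_{\alpha=\beta}=V^*(\partial_\alpha H_\alpha)|_{\alpha=\beta}V\;.
\end{equation}
The equation $(H_\alpha-\mu)\psi=0$ is equivalent to $\psi=\Gt_\alpha(\mu)VV^*\psi$, so that $\Ker(H_\alpha-\mu)=\Phi_\alpha\Ker(m_\alpha)$. Near $\beta$, the set $\Cc$ is therefore the zero set of the analytic function $\det(m_\alpha)$. Each point of $\Cc$ is thus either isolated or interior. Consequently the interior of $\Cc$ is open and closed in $\RM$, and it is empty because $0\notin\Cc$. This proves finiteness.

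By Rellich's theorem \cite[Section~II.6]{Kat}, $m_\alpha$ has analytic eigenvalues $\lambda_j(\alpha)$ and analytic eigenprojections. No $\lambda_j$ vanishes identically, so $|\lambda_j(\alpha)|\geq c|\alpha-\beta|^k$ for some $k$. On each side of $\beta$, the projection $\chi(m_\alpha<0)$ is the restriction of a function analytic at $\beta$. Let $\pi^\pm$ be its one-sided limits, and set $\Pi_\beta^\pm=V\pi^\pm V^*$. Item (iii) then follows from \eqref{eq-atbeta}.

{\em Step 2: the singular part of the resolvent.} For $z\in\Gamma\setminus\{\mu\}$, the second resolvent identity gives Krein's formula
\begin{equation}
\label{eq-krein}
G_\alpha(z)-\Gt_\alpha(z)\;=\;\Gt_\alpha(z)V\,M_\alpha(z)^{-1}\,V^*\Gt_\alpha(z)\;,
\qquad
M_\alpha(z)^{-1}\;=\;\one+V^*G_\alpha(z)V\;.
\end{equation}
Let $z=\mu+i\eta$ with $0<|\eta|\leq1$. Drop the index $\alpha$ and write $\Gt=\Gt_\alpha(z)$ and $w=\Phi^*\Gt\Phi$. The identity $\Gt=\Gt(\mu)+i\eta\,\Gt\,\Gt(\mu)=\Gt(\mu)+i\eta\,\Gt(\mu)\,\Gt$ in $\Aa$ yields
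$$
\Gt V\Omega^{-1/2}=\Phi+i\eta\,\Gt\Phi\;,\qquad
\Omega^{-1/2}V^*\Gt=\Phi^*+i\eta\,\Phi^*\Gt\;,
$$
$$
\Omega^{-1/2}M(z)\,\Omega^{-1/2}=m-i\eta+\eta^2w\;.
$$
Set $r=(m-i\eta)^{-1}$ and $\rh=(m-i\eta+\eta^2w)^{-1}$. Then $\|r\|\leq|\eta|^{-1}$, and the second formula in \eqref{eq-krein} gives $\|\rh\|\leq C|\eta|^{-1}$. Furthermore $\rh=r-\eta^2rw\rh$, which implies $\|\rh\|\leq C\|r\|$. Inserting these expressions into \eqref{eq-krein} gives
$$
G_\alpha(z)-\Gt_\alpha(z)\;=\;\Phi\,r\,\Phi^*+Y(\alpha,\eta)\;,
$$
$$
Y\;=\;i\eta\,\bigl(\Gt\Phi\,\rh\,\Phi^*+\Phi\,\rh\,\Phi^*\Gt\bigr)-\eta^2\,\Gt\Phi\,\rh\,\Phi^*\Gt-\eta^2\,\Phi\,r\,w\,\rh\,\Phi^*\;.
$$
The columns of $\Phi$ and $\Gt\Phi$, the rows of $\Phi^*\Gt$, and their $\alpha$-derivatives decay rapidly, uniformly in $\alpha$ and $\eta$. Also $w$ and $\partial_\alpha w$ are uniformly bounded. In $Y$, each factor $r$ or $\rh$ is compensated by a factor $\eta$, and differentiation in $\alpha$ produces at most one additional such factor. Therefore, in trace norm,
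\begin{equation}
\label{eq-Y}
\|Y(\alpha,\eta)\|_1\leq C\;,\qquad
\|\partial_\alpha Y(\alpha,\eta)\|_1\;\leq\;C\,(1+\|r\|)\;\leq\;\frac{C'}{|\eta|+|\alpha-\beta|^k}\;.
\end{equation}

{\em Step 3: integration.} Let $\Gamma'$ consist of the three other sides of $\Gamma$. There $\|M_\alpha(z)^{-1}\|\leq2$, so that \eqref{eq-krein} and its $\alpha$-derivative are uniformly bounded in trace norm. Set
$$
B_\alpha\;=\;-\frac{1}{2\pi}\int_{-1}^1Y(\alpha,\eta)\,d\eta\;-\;\frac{1}{2\pi i}\int_{\Gamma'}\bigl(G_\alpha(z)-\Gt_\alpha(z)\bigr)\,dz\;.
$$
By \eqref{eq-Y} and dominated convergence, $B_\alpha$ is trace norm continuous on a full neighborhood of $\beta$, and $\|\partial_\alpha B_\alpha\|_1\leq C|\log|\alpha-\beta||$ for $\alpha\neq\beta$. At $\alpha=\beta$ one has $r=(-i\eta)^{-1}$, whose principal value integral vanishes. Thus \eqref{eq-riesz} gives $B_\beta=P_\beta+\frac12\Pi_\beta-\widetilde{P}_\beta=\frac12\Pi_\beta$. For $\alpha\neq\beta$ let us use
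$$
\int_{-1}^1\frac{d\eta}{\lambda-i\eta}\;=\;\pi\,{\rm sgn}(\lambda)-2\arctan(\lambda)\;,\qquad\lambda\in\RM\setminus\{0\}\;.
$$
Then \eqref{eq-riesz} becomes
$$
P_\alpha\;=\;\widetilde{P}_\alpha+\Phi_\alpha\Bigl(\chi(m_\alpha<0)-\tfrac12+\tfrac1\pi\arctan(m_\alpha)\Bigr)\Phi_\alpha^*+B_\alpha\;.
$$
As $\widetilde{P}_\alpha-P^\alpha$ is regular in $\Ss$ and $P^\alpha$ is analytic in norm, this proves (i) and (ii).
\QED

Thus $\Tr(\Pi_\beta^-)$ of the eigenstates of energy $\mu$ are occupied just before the crossing, and $\Tr(\Pi_\beta^+)$ of them just after it. For $\alpha\in[0,1]$ let us define
$$
\sigma(\beta)\;=\;\Tr(\Pi_\beta^-)-\Tr(\Pi_\beta^+)\;,\qquad
\SF(\alpha)\;=\;\sum_{\beta\in\Cc\cap(0,\alpha)}\sigma(\beta)\;,
$$
with the convention $\Pi_\beta^\pm=0$ for $\beta\notin\Cc$. The {\em spectral flow} of $\alpha\in[0,1]\mapsto H_\alpha$ by $\mu$ is $\SF(1)$. It counts upward passages positively, and in a spectral gap it is the usual spectral flow. By Proposition~\ref{prop-cross}(iii), a simple crossing with eigenvector $\psi$ contributes the sign of the current $\langle\psi|\partial_\alpha H_\alpha|\psi\rangle$ whenever this current is non-zero.

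\begin{theo}
\label{theo-main}
Suppose the {\rm Mobility gap hypothesis} holds, and let $H_\alpha$ be a flux insertion. Then
$$
\SF\bigl(\alpha\in[0,1]\mapsto H_\alpha\;\mbox{\rm by}\;\mu\bigr)\;=\;\Ind(PFP)\;.
$$
In particular, $\sum_{\alpha\in[0,1]}\dim\Ker(H_\alpha-\mu)$ is finite and at least $|\Ind(PFP)|$. Moreover, for every $\alpha\in[0,1]\setminus\Cc$ the induced charge
$$
q(\alpha)\;=\;\sum_{x\in\LM}\tr\bigl(P_\alpha(x,x)-P(x,x)\bigr)
$$
converges absolutely and is given by
\begin{equation}
\label{eq-charge}
q(\alpha)\;=\;\alpha\;\Ind(PFP)\;-\;\SF(\alpha)\;.
\end{equation}
\end{theo}

\Proof Set $D_\alpha=P_\alpha-P^\alpha$. By Propositions~\ref{prop-twist}(iii), \ref{prop-res} and \ref{prop-cross}, the difference $P_\alpha-P=D_\alpha+(P^\alpha-P)$ is compact for all $\alpha$, and norm continuous off $\Cc$. Hence the relative index $\Ind(P_\alpha,P)$, recalled in Appendix~\ref{sec-pairs}, is locally constant off $\Cc$. By Proposition~\ref{prop-cross}(i), its one-sided limits at $\beta\in\Cc$ are $\Ind(P_\beta,P)+\Tr(\Pi_\beta^\pm)$. Therefore
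\begin{equation}
\label{eq-relind}
\Ind(P_\alpha,P)\;=\;-\,\SF(\alpha)-\Tr(\Pi_\alpha^-)\;,\qquad\alpha\in[0,1]\;.
\end{equation}
As $1\notin\Cc$ and $P_1=F^*PF$, the case $\alpha=1$ is the first claim.

Since $P^\alpha$ and $P$ have the same diagonal, $q(\alpha)=\Tr(D_\alpha)$, and the series converges absolutely. Let us show that $\partial_\alpha q$ is the same at all $\alpha\notin\Cc$. Set $P'(x,y)=-i\theta(x,y)P(x,y)$ and $W=[P',P]$, both of which lie in $\Aa$. Then $\partial_\alpha P_\alpha=(P')^\alpha+\partial_\alpha D_\alpha$ with $\partial_\alpha D_\alpha\in\Ss$. By Proposition~\ref{prop-twist}(ii), $[\partial_\alpha P_\alpha,P_\alpha]=W^\alpha+S_\alpha$ for some $S_\alpha\in\Ss$. The derivative of a projection is off-diagonal with respect to that projection, so that
$$
\partial_\alpha P_\alpha\;=\;\bigl[[\partial_\alpha P_\alpha,P_\alpha],P_\alpha\bigr]\;=\;[W^\alpha,P^\alpha]+[W^\alpha,D_\alpha]+[S_\alpha,P_\alpha]\;.
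$$
Now sum the diagonal entries. On the left this gives $\Tr(\partial_\alpha D_\alpha)$, because $P'$ has vanishing diagonal. The last two terms on the right lie in $\Ss$ and have vanishing trace. The diagonal of the first term does not depend on $\alpha$, by Proposition~\ref{prop-twist}(i). Hence $\partial_\alpha q$ is equal to the constant $c=\sum_x\tr\bigl([W,P](x,x)\bigr)$.

By Proposition~\ref{prop-cross}(i), $q$ jumps by $-\sigma(\beta)$ at $\beta\in\Cc$. As $q(0)=0$, it follows that $q(\alpha)=c\,\alpha-\SF(\alpha)$. Finally $q(1)=0$ because $P_1=F^*PF$, so that $c=\SF(1)=\Ind(PFP)$.
\QED

\noindent{\bf Remark 1} The functions $\mu+\lambda_j(\alpha)$ replace the eigenvalue curves of the gapped case. Indeed, $(H_\alpha-\mu)\Phi_\alpha=V\Omega_\alpha^{1/2}m_\alpha$. Hence $\Phi_\alpha$ maps normalized eigenvectors of $m_\alpha$ to approximate eigenvectors of $H_\alpha$ with energy $\mu+\lambda_j$ and error $O(|\alpha-\beta|\,|\lambda_j|)$. This error is small compared with the distance of the energy to $\mu$.
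\EOR

\noindent{\bf Remark 2} It is suggested in \cite{DS} to approach the spectral flow through finite volumes. For $\alpha\notin\Cc$, the Fermi projections of the restrictions of $H_\alpha$ to growing boxes converge strongly to $P_\alpha$, because the restrictions converge strongly and $\mu$ is not an eigenvalue of the limit. So $q(\alpha)$ is the excess charge in a disc around the tube, in the limit where first the box and then the disc become large. By \eqref{eq-charge}, the spectral flow is minus the sum of the jumps of this function.
\EOR

\noindent{\bf Remark 3} The condition $K_0=0$ can be replaced by the requirement that $\mu$ is not an eigenvalue of $H_0$. By Proposition~\ref{prop-res}, $H_0$ then satisfies the hypothesis and $P_0-P\in\Ss$, and one has $H_\alpha=(H_0)^\alpha+K_\alpha-(K_0)^\alpha$. The flow is therefore still $\Ind(PFP)$. This covers a flux threaded through a finite hole in the sample.
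\EOR

\section{Adiabatic flux insertion}
\label{sec-adia}

Let the flux quantum be inserted during a time $\tau$. The propagator solves
$$
i\,\partial_\alpha U_\tau(\alpha,\beta)\;=\;\tau\,H_\alpha\,U_\tau(\alpha,\beta)\;,\qquad U_\tau(\beta,\beta)=\one\;.
$$
Adiabatic theory in the localized regime is delicate because eigenstates hybridize, see \cite{DEF}, where the Kubo formula is derived from a local adiabatic theorem. For a flux tube, Proposition~\ref{prop-cross} provides enough regularity to use the idea behind the adiabatic theorem without a gap \cite{AE}.

\begin{theo}
\label{theo-adia}
Under the assumptions of {\rm Theorem~\ref{theo-main}},
$$
\lim_{\tau\to\infty}\;\Bigl\|\,U_\tau(1,0)\,P\,U_\tau(1,0)^*-P_1-\sum_{\beta\in\Cc\cap[0,1]}U_\tau(1,\beta)\,(\Pi_\beta^--\Pi_\beta^+)\,U_\tau(1,\beta)^*\Bigr\|\;=\;0\;.
$$
The sum has rank bounded uniformly in $\tau$, and its trace is $\Ind(PFP)$.
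\end{theo}

\Proof The last sentence follows from Theorem~\ref{theo-main}. Set $f(\alpha)=U_\tau(1,\alpha)P_\alpha U_\tau(1,\alpha)^*$. As $P_\alpha$ commutes with $H_\alpha$, one has $f'(\alpha)=U_\tau(1,\alpha)(\partial_\alpha P_\alpha)U_\tau(1,\alpha)^*$ off $\Cc$. Taking into account the jumps given by Proposition~\ref{prop-cross}(i), the operator inside the norm equals $-\int_0^1f'(\alpha)\,d\alpha$. By Proposition~\ref{prop-cross}(ii), $\|f'\|=\|\partial_\alpha P_\alpha\|$ is integrable, and it does not depend on $\tau$. It therefore suffices to show $\int_If'\to0$ for each compact interval $I$ disjoint from $\Cc$.

Fix $T>0$. Replacing $f'(\alpha)$ by its average over $[\alpha,\alpha+T/\tau]$ changes the integral by $O(T/\tau)$. For $0\leq t\leq T$, Duhamel's formula gives $U_\tau(1,\alpha+t/\tau)=U_\tau(1,\alpha)e^{itH_\alpha}+O(T^2/\tau)$. Since $\partial_\alpha P_\alpha$ is uniformly continuous near $I$, it follows that
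$$
\limsup_{\tau\to\infty}\Bigl\|\int_If'(\alpha)\,d\alpha\Bigr\|\;\leq\;\int_I\Bigl\|\frac1T\int_0^Te^{itH_\alpha}(\partial_\alpha P_\alpha)\,e^{-itH_\alpha}\,dt\Bigr\|\,d\alpha\;.
$$
The operator $\partial_\alpha P_\alpha$ is compact and off-diagonal with respect to $P_\alpha$. It is thus a norm limit of off-diagonal Hilbert-Schmidt operators. By von Neumann's ergodic theorem, the time average of such an operator converges in Hilbert-Schmidt norm to an off-diagonal operator commuting with $H_\alpha$. This limit also commutes with $P_\alpha$, and hence vanishes. So the integrand on the right tends to $0$ as $T\to\infty$, and dominated convergence concludes the proof.
\QED

\section{Localized Hamiltonians}
\label{sec-loc}

Two notions of localization are in common use \cite{AM,AG,AW}. A random local Hamiltonian satisfies a {\em fractional moment bound} at $\mu$ if, for some $s\in(0,1)$ and $\gamma>0$,
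\begin{equation}
\label{eq-fmb}
\sup_{0<|\eta|\leq1}\;{\bf E}\,\|G(\mu+i\eta)(x,y)\|^s\;\leq\;C\,e^{-\gamma|x-y|}\;.
\end{equation}
An open interval $\Delta$ is an {\em interval of dynamical localization} for a fixed $H$ if the operators $g(H)$, for Borel functions with $|g|\leq\chi_\Delta$, form a bounded family in $\Aa$. This is implied by the mobility gap assumptions of \cite{EGS,BSS}, and it holds locally under those of \cite{BY}. A Green function bound at almost every energy, similar to (ii) below, is also derived in \cite{BSS}.

\begin{proposi}
\label{prop-loc}
{\rm (i)} If \eqref{eq-fmb} holds at $\mu$, then the {\rm Mobility gap hypothesis} holds at $\mu$ almost surely.

\noindent{\rm (ii)} If $\Delta$ is an interval of dynamical localization, then the {\rm Mobility gap hypothesis} holds for Lebesgue almost every $\mu\in\Delta$.
\end{proposi}

\Proof Write $\rho=\jb{x-y}$. (i) By Fatou's lemma, almost surely
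$$
\liminf_{k\to\infty}\;\sum_{x,y}\jb{x}^{-3}\,e^{\gamma|x-y|/2}\,\|G(\mu+\tfrac{i}{k})(x,y)\|^s\;<\;\infty\;.
$$
A subsequence is thus bounded in $\Aa$ with $\nu=3/s$, and a further one converges entrywise to an inverse $G_*\in\Aa$ of $H-\mu$. Applying the resolvent identity twice gives
$$
G(\mu+i\eta)\;=\;G_*+i\eta\,G_*^2-\eta^2\,G_*\,G(\mu+i\eta)\,G_*\;.
$$
Because $\|G(\mu+i\eta)\|\leq|\eta|^{-1}$, the $(x,y)$ entry of the last term is at most $C|\eta|\jb{x}^\nu\jb{y}^\nu\leq C|\eta|\jb{x}^{2\nu}\rho^\nu$. Fix an integer $N$ and set $\eta_0=\rho^{-N-\nu}$. For $|\eta|\leq\eta_0$ this proves
\begin{equation}
\label{eq-goal}
\|G(\mu+i\eta)(x,y)\|\;\leq\;C_N\,\jb{x}^{2\nu}\rho^{-N}\;.
\end{equation}
On each of the two intervals $\eta_0\leq\pm\eta\leq1$, the left side is Lipschitz in $\eta$ with constant $\eta_0^{-2}$. Its supremum there exceeds its maximum $g_N(x,y)$ over a deterministic net of $O(\rho^{3N+2\nu})$ points by at most $\rho^{-N}$. By \eqref{eq-fmb}, the sum $\sum_{x,y}\jb{x}^{-3}\rho^{sN}g_N(x,y)^s$ has finite expectation. It is thus almost surely finite for all $N$, and \eqref{eq-goal} holds for all $0<|\eta|\leq1$.

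(ii) Let $J\subset\Delta$ be a compact interval, and let $\varphi:\RM\to[0,1]$ be smooth, supported in $\Delta$ and equal to $1$ near $J$. For $\mu\in J$, the operators $(\one-\varphi(H))G(\mu+i\eta)$ are uniformly smooth functions of $H$, and hence uniformly local. Each scalar entry of $\varphi(H)G(z)(x,y)$ has the form $\int(E-z)^{-1}\varrho(dE)$, with a complex measure of total variation $\|\varrho\|\leq C_N\jb{x}^\nu\rho^{-N}$. The weak type inequalities for the Hardy-Littlewood maximal function and the maximal Hilbert transform \cite{Ste} give
$$
\Bigl|\Bigl\{\mu\in\RM\,:\,\sup_{\eta\neq0}\Bigl|\int\frac{\varrho(dE)}{E-\mu-i\eta}\Bigr|>t\Bigr\}\Bigr|\;\leq\;\frac{C\,\|\varrho\|}{t}\;.
$$
Hence $g_{x,y}(\mu)=\sup_{\eta\neq0}\|(\varphi(H)G(\mu+i\eta))(x,y)\|$ satisfies $\int_Jg_{x,y}^{1/2}\,d\mu\leq C_N\jb{x}^{\nu/2}\rho^{-N}$ for all $N$. It follows that $\sum_{x,y}\jb{x}^{-3-\nu/2}\rho^Ng_{x,y}(\mu)^{1/2}$ is finite for all $N$ and almost every $\mu\in J$. This is the required bound, with exponent $\nu+6$.
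\QED

For covariant families, $\Ind(PFP)$ is almost surely the Chern number \cite{BES}. Theorem~\ref{theo-main} and Proposition~\ref{prop-loc} thus identify the Hall conductance on a plateau with a spectral flow. The next example shows that an exceptional set of energies is unavoidable in (ii). Its mechanism is known from rank one perturbations \cite{Gor,DMS}.

\vspace{.2cm}

\noindent{\bf Example} There are a flux insertion and an interval $\Delta$ of dynamical localization, with $\Ind(PFP)\neq0$ throughout $\Delta$, such that $\Cc=\emptyset$ for a dense $G_\delta$ set of $\mu\in\Delta$.

Let $A$ be a local Hamiltonian having a spectral gap with non-zero index, such as the Haldane model. Let $\Delta$ be a bounded open interval with closure inside this gap. There is a finite set $\Lambda$ of standard basis vectors such that no eigenvector of any $A^\alpha$, $\alpha\in[0,1]$, with eigenvalue in $\Delta$ is orthogonal to all of $\Lambda$. Otherwise there would be normalized solutions of $A^{\alpha_k}\psi_k=E_k\psi_k$ with $E_k\in\Delta$ that converge weakly to $0$. Proposition~\ref{prop-twist}(iii) would then give $(A-E_k)\psi_k\to0$, contradicting the gap.

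For each $p\in\Lambda$ add a copy of $\ell^2(\LM)$, on which $H$ acts by multiplication with a function $v:\LM\to\Delta$ of dense range. Then $\Delta$ is an interval of dynamical localization for $H=A\oplus v\oplus\dots\oplus v$, and the index is that of $A$. Let $u_p$ be the function $e^{-|x|}$ in the $p$th copy, and set
$$
K_\alpha\;=\;\sin^2(\pi\alpha)\,\Bigl(\sum_{p\in\Lambda}|u_p\rangle\langle p|+|p\rangle\langle u_p|\Bigr)^{\!\alpha}\;.
$$
The function $\mu\mapsto\sum_xe^{-2|x|}(v(x)-\mu)^{-2}$ is lower semicontinuous and infinite on the range of $v$. By Baire's theorem it is infinite on a dense $G_\delta$ subset of $\Delta\setminus v(\LM)$. Take $\mu$ in this set, $\alpha\in(0,1)$ and $\psi\in\Ker(H_\alpha-\mu)$. The component $\psi_p$ in the $p$th copy satisfies
$$
|v(x)-\mu|\;|\psi_p(x)|\;=\;\sin^2(\pi\alpha)\,e^{-|x|}\,|\langle p|\psi\rangle|\;.
$$
Square summability forces $\langle p|\psi\rangle=0$ and $\psi_p=0$ for all $p$. Hence $\psi$ solves $A^\alpha\psi=\mu\psi$ and is orthogonal to $\Lambda$, so that $\psi=0$. As $\mu$ is not an eigenvalue of $H$ either, $\Cc$ is empty.
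\EOR

\noindent{\bf Remark} Let $H$ be multiplication by independent random variables $v(x)$, uniformly distributed on $[-1,1]$. Then \eqref{eq-fmb} holds at $\mu=0$. By the Borel-Cantelli lemma, almost surely $-\jb{x}^{-1}<v(x)<0$ for infinitely many $x$. The compact perturbation $K_\alpha=\sin^2(\pi\alpha)\jb{X}^{-1}$ therefore produces infinitely many crossings. So the rapid decrease of $K_\alpha$ cannot be weakened to compactness.
\EOR

\section{Symmetries and half-flux bound states}
\label{sec-sym}

Let $\Theta$ and $\Xi$ be antiunitaries acting on the fiber $\CM^L$. A flux insertion has odd time reversal symmetry (TRS) or particle-hole symmetry (PHS) if, respectively,
$$
\Theta H_\alpha\Theta^{-1}=H_{-\alpha}\;\mbox{ with }\;\Theta^2=-\one\;,
\qquad\quad
\Xi H_\alpha\Xi^{-1}=-H_{-\alpha}\;.
$$
For $K_\alpha=0$, each of these holds as soon as it holds for $H$. In the case of PHS the Fermi level is $\mu=0$. It is important here that Proposition~\ref{prop-loc}(i) applies at a prescribed energy. For localization in random Bogoliubov-de Gennes operators see \cite{DDS}. The following three results were proved in a spectral gap in \cite[Theorems~4, 6 and 7]{DS}. The first goes back to Read and Green \cite{RG} in the physics literature, and its proof uses the same reflection $\alpha\mapsto1-\alpha$ as in \cite{DS}.

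\begin{theo}
\label{theo-phs}
Suppose the {\rm Mobility gap hypothesis} holds at $\mu=0$ and the flux insertion has {\rm PHS}. Then $\Ker(H_{\frac12})$ is finite dimensional, consists of rapidly decaying vectors, and
$$
\dim\Ker(H_{\frac12})\;\equiv\;\Ind(PFP)\mod2\;.
$$
\end{theo}

\Proof The first two claims are Proposition~\ref{prop-res}(i). The antiunitary $F^*\Xi$ conjugates $H_\alpha$ into $-H_{1-\alpha}$, and hence $P_\alpha$ into $\one-P_{1-\alpha}-\Pi_{1-\alpha}$. Taking one-sided limits shows that it conjugates $\Pi_\beta^\pm$ into $\Pi_{1-\beta}-\Pi_{1-\beta}^\mp$. Therefore $\sigma(\beta)=\sigma(1-\beta)$, and $\Tr(\Pi^-_{1/2})+\Tr(\Pi^+_{1/2})=\dim\Ker(H_{1/2})$. By Theorem~\ref{theo-main}, $\Ind(PFP)=2\,\SF(\frac12)+\sigma(\frac12)$, and $\sigma(\frac12)$ has the parity of $\dim\Ker(H_{1/2})$.
\QED

For odd TRS, the relevant invariant is $\Ind_2(PFP)=\dim\Ker(PFP)\bmod2$, with the kernel taken in $P\Hh$ \cite{Sch}.

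\begin{theo}
\label{theo-trs}
Suppose the {\rm Mobility gap hypothesis} holds and the flux insertion has odd {\rm TRS}. Then
$$
\Ind_2(PFP)\;\equiv\;\SF(\tfrac12)+\Tr(\Pi^-_{\frac12})\mod2\;.
$$
The last term is absent if $\frac12\notin\Cc$. In particular, if $\Ind_2(PFP)=1$, then $\mu$ is an eigenvalue of $H_\alpha$ for some $\alpha\in(0,\frac12]$.
\end{theo}

\Proof The projection $P$ commutes with $\Theta$, and $P_{1/2}$ commutes with $F^*\Theta$ because $F^*\Theta$ conjugates $H_\alpha$ into $H_{1-\alpha}$. Their difference is compact. The claim thus follows from Proposition~\ref{prop-parity} in Appendix~\ref{sec-pairs} and \eqref{eq-relind} at $\alpha=\frac12$.
\QED

\begin{theo}
\label{theo-diii}
Suppose the {\rm Mobility gap hypothesis} holds at $\mu=0$ and the flux insertion has both {\rm PHS} and odd {\rm TRS}. Then
$$
\dim\Ker(H_{\frac12})\;\equiv\;2\,\Ind_2(PFP)\mod4\;.
$$
Hence a non-trivial $\ZM_2$ index forces an odd number of Kramers pairs of zero modes at half flux.
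\end{theo}

\Proof The unitary $\Theta\Xi$ anticommutes with every $H_\alpha$. It therefore conjugates $\Pi_\beta^\pm$ into $\Pi_\beta-\Pi_\beta^\pm$, so that $\Tr(\Pi_\beta^\pm)=\frac12\Tr(\Pi_\beta)$ and $\sigma(\beta)=0$ for all $\beta$. Theorem~\ref{theo-trs} now reads $\Ind_2(PFP)\equiv\frac12\dim\Ker(H_{1/2})\bmod2$.
\QED

\appendix

\section{Indices of pairs of projections}
\label{sec-pairs}

For orthogonal projections $Q$ and $P$ with compact difference, $\Ind(Q,P)$ denotes the Fredholm index of $PQ:\Ran(Q)\to\Ran(P)$. The following properties are standard \cite{ASS}. The index is antisymmetric in its arguments, and it is constant along norm continuous paths of such pairs. It increases by $k$ when a projection of rank $k$ orthogonal to $Q$ is added to $Q$. If $F$ is unitary and $[F,P]$ is compact, then $\Ind(F^*PF,P)=-\Ind(PFP)$.

Call a bounded antilinear operator $T$ skew if $\langle\phi|T\psi\rangle=-\langle\psi|T\phi\rangle$ for all $\phi,\psi$. Every antiunitary with square $-\one$ is skew. For a skew Fredholm operator, $\dim\Ker(T)\bmod2$ is invariant under skew compact perturbations. This is due to Atiyah and Singer \cite{AS}, and appears in the equivalent language of odd symmetric operators in \cite{Sch}. The next statement is a version, for a single pair of projections, of the $\ZM_2$ spectral flow formula of \cite{DS0}.

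\begin{proposi}
\label{prop-parity}
Let $\Theta$ be an antiunitary with $\Theta^2=-\one$, and $F$ a unitary with $\Theta F\Theta^{-1}=F^*$. Let $P$ and $Q$ be projections commuting with $\Theta$ and $F^*\Theta$ respectively, such that $Q-P$ and $[F,P]$ are compact. Then $\Ind_2(PFP)\equiv\Ind(Q,P)\bmod2$.
\end{proposi}

\Proof The antiunitary $\Theta'=F^*\Theta$ also has square $-\one$. Thus $T=P\Theta'P=PF^*P\,\Theta$ is a skew Fredholm operator on $\Ran(P)$. As $\Theta$ conjugates $PFP$ into $PF^*P$, one has $\dim\Ker(T)=\dim\Ker(PFP)$. Let $J=QP:\Ran(P)\to\Ran(Q)$. Then $T'=J^*\Theta'J$ is a skew compact perturbation of $T$, so it remains to find the parity of $\dim\Ker(T')$.

Consider the skew form $\omega(\phi,\psi)=\langle\phi|\Theta'\psi\rangle$ on $\Ran(Q)$. The subspace $E=\Ran(J)$ is closed and of finite codimension $c$. Its $\omega$-orthogonal complement $E^\omega=\Theta'(\Ran(Q)\ominus E)$ has dimension $c$, and $(E^\omega)^\omega=E$. Hence $E\cap E^\omega$ is the radical of $\omega$ restricted to $E^\omega$. Since a skew form has even rank, $\dim(E\cap E^\omega)\equiv c\bmod2$. Finally $\Ker(T')=J^{-1}(E\cap E^\omega)$, so that
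$$
\dim\Ker(T')\;\equiv\;\dim\Ker(J)+c\;\equiv\;\Ind(J)\;=\;-\Ind(Q,P)\mod2\;,
$$
which is the claim.
\QED

\end{document}
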